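\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathbb B^n}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Invariant metrics and the ball]{Asymptotically Hermitian invariant metrics and a local characterisation of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smoothly bounded strictly pseudoconvex domain is covered by the unit ball as soon as its Kobayashi metric is Hermitian to infinite order near one boundary point. The proof also shows that a holomorphic map from the ball to such a domain is a covering if it preserves the Kobayashi metric at one point. Finally we find the exact rate at which invariant metrics become Hermitian at the boundary. For the Carath\'eodory metric the error is of order $\delta$, of order $\delta^2$, or zero, and the last case characterises the ball.
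\end{abstract}

\maketitle

\section{Introduction}

We begin with the results; definitions and the facts quoted from the literature are collected in section two. Throughout, $\Omega\subset\mathbb C^n$, $n\geq 2$, is a bounded strictly pseudoconvex domain of class $C^\infty$, and $\delta(z)$ is the distance from $z$ to $b\Omega$. We write $C_\Omega\leq A_\Omega\leq K_\Omega$ for the Carath\'eodory, Azukawa and Kobayashi metrics. For a metric $F$ on $\Omega$ we set
\begin{equation}
e_F(z):=\inf_h\,\sup_{\xi\neq0}\Big|\log\frac{F(z,\xi)}{h(\xi)}\Big|,\qquad E_F(t):=\sup_{\delta(z)=t}e_F(z),
\end{equation}
where $h$ runs through the Hermitian norms on $\mathbb C^n$. Thus $e_F(z)=0$ means that the unit ball of $F$ at $z$ is a complex ellipsoid. No regularity in $z$ is involved.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] Some point $p\in b\Omega$ has a neighbourhood in which $e_{K_\Omega}=O(\delta^k)$ for every $k$.
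\item[(ii)] On some nonempty open subset of $\Omega$, the metric $K_\Omega$ is K\"ahler with holomorphic sectional curvature $-4$.
\item[(iii)] There is a holomorphic map $\Phi:\B\to\Omega$ with $K_\Omega(\Phi(0),\Phi'(0)v)=|v|$ for all $v\in\mathbb C^n$.
\item[(iv)] The universal cover of $\Omega$ is biholomorphic to $\B$.
\end{itemize}
Moreover, every map as in (iii) is a covering map.
\end{theorem}

Characterisations of the ball by Hermitian invariant metrics go back to Wong and Stanton \cite{Wong},\cite{Stanton}. Gaussier and Zimmer \cite{GZ} proved (iv) when $K_\Omega$ is K\"ahler on all of $\Omega$, and Dong, Wang and Wong \cite{DWW} observed that a neighbourhood of the whole boundary suffices; see \cite{LLQ} for a K\"ahler--Finsler version. The papers \cite{GZ} and \cite{DWW} need only a $C^2$ boundary, but they use a curvature identity near every boundary point. In Theorem \ref{main} the hypothesis is asymptotic, and it is made on an arbitrarily small part of the boundary. Neither $b\Omega$ nor $K_\Omega$ is assumed to be real analytic, and the main problem is to reach the rest of the boundary.

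The last statement of the theorem is the case of equality in the Schwarz--Pick lemma. It is classical for $n=1$, and for strictly convex targets it follows from a theorem of Graham \cite{Graham2}.

For $e_F$ measured along the whole boundary we can give the exact order of decay.

\begin{theorem}\label{gap}
Let $F$ be an invariant metric on $\Omega$. The following hold as $t\to0$.
\begin{itemize}
\item[(a)] If $b\Omega$ is not spherical and $n\geq3$, then $E_F(t)\asymp t$.
\item[(b)] If $b\Omega$ is not spherical and $n=2$, then $E_F(t)\asymp t^2$.
\item[(c)] If $b\Omega$ is spherical, then $E_F(t)=O(t^2)$. If in addition $F\leq A_\Omega$ and $\Omega$ is not biholomorphic to $\B$, then $E_F(t)\asymp t^2$.
\end{itemize}
\end{theorem}

For earlier boundary estimates see \cite{Graham},\cite{Fu},\cite{FW},\cite{Wold}; the upper bound in (a) comes from \cite{FW}. An immediate consequence is a gap theorem for the ball.

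\begin{theorem}\label{ball}
Let $F$ be $C_\Omega$ or $A_\Omega$. Then $\Omega$ is biholomorphic to $\B$ if and only if
\begin{equation}
\frac{F(z,\xi)}{h(z,\xi)}=1+o(\delta^2(z)),
\end{equation}
uniformly in $\xi$, for some Hermitian metric $h$ on $\Omega$.
\end{theorem}

Wold \cite{Wold} characterised the unit disk by this condition on the quotient of the Suita and Poincar\'e metrics. Theorem \ref{ball} is the counterpart of his result in several variables: take $F=A_\Omega$, and let $h$ be the K\"ahler--Einstein metric. In \cite{DWW} the conclusion is obtained when $C_\Omega$ is exactly K\"ahler near $b\Omega$. The error cannot be relaxed to $O(\delta^2)$ in any dimension, by (c) applied to the Burns--Shnider domain \cite{BS}
$$
\{(z,w)\in\mathbb C^{n-1}\times\mathbb C:|z|^2<\cos\log|w|,\ e^{-\pi/2}<|w|<e^{\pi/2}\}.
$$

\begin{remark}
We do not know whether $o(\delta^2)$ is enough in Theorem \ref{main} (i). It is enough if $b\Omega$ is real analytic, by Lemma \ref{umbilic} below.
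\end{remark}

\section{Definitions}

On the unit disk $\triangle$ we use the metric $|d\zeta|/(1-|\zeta|^2)$, of curvature $-4$. Recall that
\begin{align*}
K_\Omega(z,\xi)&=\inf\{\lambda>0: f\in\mathcal O(\triangle,\Omega),\ f(0)=z,\ \lambda f'(0)=\xi\},\\
C_\Omega(z,\xi)&=\sup\{|f'(z)\xi|: f\in\mathcal O(\Omega,\triangle),\ f(z)=0\},\\
A_\Omega(z,\xi)&=\sup_u\,\limsup_{\lambda\to0}e^{u(z+\lambda\xi)}/|\lambda|,
\end{align*}
where $u$ runs through the negative plurisubharmonic functions with $u\leq\log|\cdot-z|+O(1)$. In the last formula the line may be replaced by any holomorphic curve with the same tangent vector. The only property of an \emph{invariant metric} $F$ that we use, besides homogeneity, is $C_\Omega\leq F\leq K_\Omega$. A holomorphic disk $f:\triangle\to\Omega$ is \emph{extremal} at $a\in\triangle$ if $K_\Omega(f(a),f'(a))=1/(1-|a|^2)$. Extremal disks exist for every point and direction, and covering maps preserve the Kobayashi metric. For these facts see \cite{JP}.

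We will often replace the ball by its projective image
$$
\HH=\{(z,w)\in\mathbb C^{n-1}\times\mathbb C:\re w>|z|^2\}.
$$
The square of $K_\HH$ is the Levi form of $-\log(\re w-|z|^2)$. We write $O_k$ for $O((|z|+|w|^{1/2})^k)$.

The boundary is \emph{spherical} near $p$ if a neighbourhood of $p$ in $b\Omega$ is CR diffeomorphic to an open subset of the sphere. Such a map extends to a diffeomorphism of a neighbourhood of $p$ in $\overline\Omega$ into $\overline{\B}$, or into $\overline\HH$, which is holomorphic in the interior. We call the extension a \emph{spherical chart}. We will use the following known results.

\smallskip\noindent
(A) \emph{Normal form} \cite{CM}. At each $q\in b\Omega$ there are holomorphic coordinates in which $\Omega$ is given by
\begin{equation}\label{normal}
\re w>|z|^2+N(z,\overline z,\im w)+O_8,
\end{equation}
where $N$ is a polynomial whose monomials have degree at least two in both $z$ and $\overline z$. We have $N=P(z)+O_{m+1}$, where
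\begin{itemize}
\item for $n\geq3$, $m=4$ and $P$ is a harmonic polynomial of bidegree $(2,2)$;
\item for $n=2$, $m=6$ and $P=2\re(cz^4\overline z^2)$.
\end{itemize}
The point $q$ is \emph{umbilical} if $P=0$. An open set of umbilical points is spherical.

\smallskip\noindent
(B) \emph{Cartan connection} \cite{CM}. A strictly pseudoconvex hypersurface carries a principal bundle with an $\mathfrak{su}(n,1)$-valued one-form which trivialises the tangent bundle of the total space. Local CR diffeomorphisms lift to bundle maps preserving the forms. For the sphere this is $PU(n,1)$ with its Maurer--Cartan form.

\smallskip\noindent
(C) \emph{Uniformisation.} If $b\Omega$ is spherical, then $\Omega$ is covered by $\B$. For real analytic boundaries this is \cite[Theorem A.2]{NS}. In the smooth case the pullbacks of $K_{\B}$ by spherical charts patch together near $b\Omega$, by the Poincar\'e--Alexander theorem, and they extend to a complete K\"ahler metric of constant holomorphic curvature on $\Omega$ by \cite[Theorem 1.1]{GZ}.

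\smallskip\noindent
(D) \emph{Regularity.} A nonconstant continuous CR map between smooth strictly pseudoconvex hypersurfaces in $\mathbb C^n$ is a smooth local diffeomorphism \cite{PT}. The conormal bundle of such a hypersurface, without its zero section, is a totally real submanifold of maximal dimension in the holomorphic cotangent bundle \cite{Webster}. A holomorphic disk which is continuous up to an arc, and maps the arc into a smooth totally real manifold, is smooth up to that arc \cite{Chirka}.

\section{Invariant metrics near a boundary point}

This section contains the proof of Theorem \ref{gap}. The lower bounds come from computing $F$ along small slices of $\Omega$, where the problem becomes one about planar domains. The upper bounds come from a pair of maps $\Omega\to\HH$ and $\HH\to\Omega$. We state what is needed, deduce the theorem, and then supply the remaining proofs.

\begin{lemma}\label{coord}
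The coordinates in \eqref{normal} can be chosen such that $Z=z/w$ and $W=1/w$ extend holomorphically to a neighbourhood of $\overline\Omega\setminus\{q\}$. If $\psi$ is a spherical chart into $\overline\HH$ with $\psi(q)=0$, they can be chosen to agree with $\psi$ to order ten at $q$, and then $N=0$.
\end{lemma}

From now on we use such coordinates, and we set $a_t=(0,t^2)$, so that $\delta(a_t)\asymp t^2$. If $N=0$ we may take $m=6$ and $P=0$ in any dimension.

\begin{lemma}\label{expansion}
Let $e\in\mathbb C^{n-1}$ be a unit vector, let $b\in\mathbb C$, and let $I(e,b)$ be the mean value of $P(se)/|s|^4$ over the circle $|s-\overline b/2|^2=1+|b|^2/4$. Then for any invariant metric
\begin{equation}
F(a_t,(te,t^2b))^2=1+\frac{|b|^2}{4}+t^{m-2}I(e,b)+o(t^{m-2}).
\end{equation}
\end{lemma}

\begin{lemma}\label{upper}
Assume that $n=2$ or $N=0$. Then $e_F=O(\delta^2)$ along the inner normal at $q$. Furthermore, there is a continuous function $\chi$ on $\overline\Omega$, holomorphic with positive real part on $\Omega$, which near $q$ is a holomorphic function of $w$ of the form $w+O(w^3)$. If $n=2$, or if all of $b\Omega$ is spherical, the estimate for $e_F$ is uniform in $q$.
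\end{lemma}

\begin{lemma}\label{umbilic}
If $e_F(a_t)=o(t^{m-2})$ along a sequence $t\to0$, then $q$ is umbilical, and along this sequence
\begin{equation}\label{uniform}
F(a_t,(t\xi',t^2\xi_n))^2=(1+o(t^{m-2}))\,(|\xi'|^2+|\xi_n|^2/4)
\end{equation}
uniformly in $\xi=(\xi',\xi_n)$.
\end{lemma}

\begin{proof}
By assumption the left hand side equals $(1+o(t^{m-2}))H_t(\xi)$ for certain Hermitian forms $H_t$. Set $H_0=|\xi'|^2+|\xi_n|^2/4$. By Lemma \ref{expansion} the forms $t^{2-m}(H_t-H_0)$ converge to $I(e,b)$ at each vector $(e,b)$. A Hermitian form is determined by its values at finitely many of these vectors. So the forms converge, and $I$ is the restriction of a Hermitian form.

If $n\geq3$ then $I(e,b)=P(e)$. Hence $P$ is divisible by $|z|^2$, and being harmonic it vanishes. If $n=2$ then
$$
I(1,b)=2\re\big(c\,(\overline b/2)^2\big),
$$
whereas a Hermitian form at $(1,b)$ is a linear combination of $1,b,\overline b$ and $|b|^2$. So $c=0$. In both cases $I=0$, which gives \eqref{uniform}.
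\end{proof}

\subsection{Proof of Theorem \ref{gap}}

The squeezing function of $\Omega$ is $1-O(\delta)$ by \cite[Theorem 1.1]{FW}. That is, for each $z$ there is an embedding of $\Omega$ into $\B$ sending $z$ to $0$, whose image contains a ball about $0$ of radius $1-O(\delta(z))$. This gives $e_F=O(\delta)$. The other upper bounds are contained in Lemma \ref{upper}. The lower bounds in (a) and (b) follow from Lemma \ref{umbilic} at a point which is not umbilical.

For the lower bound in (c) we adapt the argument with short loops in \cite{Wold}. By (C) we have $\Omega=\B/\Gamma$, so $K_\Omega$ is Hermitian, and there is an element $\gamma\neq\mathrm{id}$ in $\Gamma$. If the bound fails, then $e_F(a_t)=o(t^4)$ along a sequence. Applying \eqref{uniform} with $m=6$ to both $F$ and $K_\Omega$, we get
\begin{equation}\label{toogood}
F/K_\Omega=1+o(t^4)\quad\text{at }a_t,\text{ uniformly in the direction.}
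\end{equation}

The Kobayashi distance from $a_t$ to a fixed point is at most $\log(1/t)+O(1)$. So $a_t$ has a lift $\tilde a_t\in\B$ whose distance from $\gamma\tilde a_t$ is at most $2\log(1/t)+O(1)$. The slice of $\B$ through these two points projects to an extremal disk $f$ with $f(0)=f(r)=a_t$, where $0<r\leq1-ct^4$ and $c>0$. Every function $u$ in the definition of $A_\Omega$ at $a_t$ satisfies
$$
u(f(\zeta))\leq\log|\zeta|+\log\Big|\frac{\zeta-r}{1-r\zeta}\Big|.
$$
Hence $F(a_t,f'(0))\leq A_\Omega(a_t,f'(0))\leq 1-ct^4$, while $K_\Omega(a_t,f'(0))=1$. This contradicts \eqref{toogood}. \hfill$\square$

\subsection{Coordinates and planar slices}

\begin{proof}[Proof of Lemma \ref{coord}]
Start with the coordinates from (A), or with a Taylor polynomial of $\psi$. Near $q$ the hypersurface $\{w=0\}$ meets $\overline\Omega$ only at $q$. So on a sufficiently small pseudoconvex neighbourhood of $\overline\Omega$ we can solve the Cousin problems with principal parts $z/w$ and $1/w$ near $q$, and no other poles. Call the solutions $Z$ and $W$. After subtracting polynomials on $\mathbb C^n$, the holomorphic germs $Z-z/w$ and $W-1/w$ vanish to order eleven at $q$. Then $(Z/W,1/W)$ are the required coordinates.
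\end{proof}

Note that $|z|^2\leq2|w|$ on $\overline\Omega$ near $q$.

\begin{proof}[Proof of Lemma \ref{expansion}]
Set $\epsilon=t^{m-2}$ and consider the holomorphic map
$$
\Theta_t=[t^2W:tZ:1]:\Omega\to\mathbb P^n.
$$
Near $q$ it is the dilation $(z/t,w/t^2)$. On compact sets the dilated domain is given by
$$
\re w>|z|^2+\epsilon P(z)+o(\epsilon),
$$
and our point and vector become $(0,1)$ and $(e,b)$. Points of $\Omega$ whose images leave all compact subsets of $\mathbb C^n$ as $t\to0$ have images tending to $[0:0:1]$. Near $q$ this follows from $|z|^2\leq2|w|$, and away from $q$ the functions $Z$ and $W$ are bounded. So for small $t$ the set $\Theta_t(\Omega)$ lies in any given neighbourhood of the closure $\overline\HH\subset\mathbb P^n$.

The line $\ell(s)=(se,1+sb)$ meets $\HH$ in the disk
$$
D=\{r>0\},\qquad r(s)=1+\re(bs)-|s|^2,
$$
with centre $\overline b/2$ and radius $R=(1+|b|^2/4)^{1/2}$. Fix $\eta>0$, and let $D^\pm$ be the perturbations of $D$ defined by $r(s)>\epsilon(P(se)\mp\eta)$. For small $t$ the dilated domain contains $\ell(D^-)$, so
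\begin{equation}\label{above}
K_\Omega(a_t,(te,t^2b))\leq K_{D^-}(0,1).
\end{equation}

Now identify $\HH$ projectively with the ball so that $\ell$ becomes a coordinate axis, and project orthogonally onto this axis. We get a function $\pi$, holomorphic near $\overline\HH$, with $\pi\circ\ell=\mathrm{id}$ and $\pi(\overline\HH\setminus\ell(bD))\subset D$. Near $\ell(bD)$ there are coordinates $(\pi,y)$ in which $\ell$ is $\{y=0\}$ and
$$
\re w-|z|^2=\kappa\cdot(r(\pi)-|y|^2),
$$
where $\kappa$ is smooth and positive, and $\kappa=1$ on $\ell$. In the part of $\Theta_t(\Omega)$ near $\ell(bD)$ we therefore have
$$
r(\pi)>|y|^2+\epsilon P(\pi e)-O(\epsilon|y|)-o(\epsilon)\geq\epsilon P(\pi e)-o(\epsilon).
$$
The rest of $\Theta_t(\Omega)$ is mapped by $\pi$ into a fixed compact subset of $D$. So $\pi\circ\Theta_t$ maps $\Omega$ into $D^+$, and
\begin{equation}\label{below}
C_\Omega(a_t,(te,t^2b))\geq K_{D^+}(0,1).
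\end{equation}

By Hadamard's variational formula, moving the unit circle inwards by $\epsilon\nu(\zeta)$ increases the logarithm of the Poincar\'e density at $a$ by
$$
\epsilon\int_{b\triangle}\nu(\zeta)\frac{(1-|a|^2)^2}{|\zeta-a|^4}\frac{|d\zeta|}{2\pi}+o(\epsilon).
$$
We apply this with $s=\overline b/2+R\zeta$, where $a$ corresponds to $s=0$. Then $\nu=(P(se)\mp\eta)/(2R^2)$, and the kernel is $|s|^{-4}$. Since $K_D(0,1)=R$, we get
$$
K_{D^\pm}(0,1)^2=R^2+\epsilon(I(e,b)+O(\eta))+o(\epsilon).
$$
As $\eta$ is arbitrary, the lemma follows from \eqref{above} and \eqref{below}.
\end{proof}

\subsection{Comparison with the ball}

\begin{proof}[Proof of Lemma \ref{upper}]
Where $|z|^2\leq2|w|$, our assumption gives $N+O_8=O(|z|^2|w|^2+|w|^4)$. Divide \eqref{normal} by $|w|^2$, and use that $Z$ and $W$ are bounded away from $q$. We find a constant $M\geq1$ such that
\begin{equation}\label{outer}
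\re W\geq|Z|^2-M\frac{1+|Z|^2}{1+|W|^2},\qquad \re W\geq\frac{|Z|^2}{2}-M
\end{equation}
on $\overline\Omega\setminus\{q\}$, and such that every $(Z,W)$ with
\begin{equation}\label{inner}
|W|\geq M,\qquad \re W>|Z|^2+M\frac{1+|Z|^2}{|W|^2}
\end{equation}
represents a point of $\Omega$ in the coordinate patch. For a large number $L\geq 2M$ set
$$
T(Z,W)=(Z,W'),\qquad W'=W+\frac{L^2}{W+L}.
$$
Whenever the second inequality in \eqref{outer} holds, we have
\begin{equation}\label{gain}
\re W'-\re W\geq\frac{L^2(|Z|^2+L)}{2|W+L|^2}\geq\frac{\min(L^2,1+|W|^2)}{8}\cdot\frac{|Z|^2+L}{1+|W|^2}.
\end{equation}
For large $L$ this is strictly greater than $M(1+|Z|^2)/(1+|W|^2)$. Indeed, this is clear if $1+|W|^2>8M$, and otherwise $Z$ is bounded. So $T$ maps $\overline\Omega\setminus\{q\}$ into $\HH$, and we can take $\chi=1/W'$.

Next let $(Z,W)\in\HH$. Since $x^2+x+1$ has no zeros with $\re x\geq0$, we have $|W'|\geq c|W+L|\geq cL$ for an absolute constant $c>0$. By the first inequality in \eqref{gain}, the point $(Z,W')$ satisfies \eqref{inner} if $L$ is large. So the same formula also defines a map from $\HH$ into $\Omega$.

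At the point of the normal at distance $\delta$ from $q$ we have $z=O(\delta)$ and $\re w\asymp|w|\asymp\delta$. So $(\sqrt\delta Z,\delta W)$ stays in a compact subset of $\HH$. In these variables $T=\mathrm{id}+O(\delta^2)$ on compact subsets of $\HH$. The two maps now give
$$
(1-O(\delta^2))K_\HH\leq C_\Omega\leq K_\Omega\leq(1+O(\delta^2))K_\HH
$$
at this point, and $K_\HH$ is Hermitian.

For the uniformity, note that the initial coordinate changes and their inverses can be taken with uniform bounds on neighbourhoods of fixed size. The Cousin problems can then be solved on one neighbourhood of $\overline\Omega$, with uniform bounds. So $M$ and $L$ can be chosen independently of $q$.
\end{proof}

\section{Extremal disks and continuation}

To prove Theorem \ref{main} we will continue the inverse of a spherical chart along the complex lines through a point. This produces a map $\B\to\Omega$, and we then have to show that it reaches every boundary point as a local CR diffeomorphism. Both steps need boundary regularity of extremal disks. Such disks can be singular at the boundary, as ball quotients show, so we work with their dual maps, which are always H\"older continuous. The theorem is deduced in subsection \ref{s1} from the next two results, which are proved in subsections \ref{s2} and \ref{s3}.

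Fix a defining function $\rho$ for $\Omega$ which is strictly plurisubharmonic near $\overline\Omega$. We write $\partial\rho=(\partial\rho/\partial z_j)_j$, and a dot denotes the bilinear product on $\mathbb C^n$.

\begin{definition}\label{stat}
A holomorphic disk $f:\triangle\to\Omega$ is \emph{stationary} if there is a bounded holomorphic map $\tilde f:\triangle\to\mathbb C^n$, called a \emph{dual map}, such that
\begin{gather}
\tilde f(\zeta)\in\mathbb R_{\geq0}\,\zeta\,\partial\rho(f(\zeta))\quad\text{for almost all }\zeta\in b\triangle,\label{S1}\\
|\rho(f(a))|\,|\tilde f(\zeta)|\leq M_0\frac{|1-\overline a\zeta|^2}{1-|a|^2}\quad\text{for all }a,\zeta\in\triangle,\label{S2}\\
\tilde f\cdot f'\equiv1.\label{S3}
\end{gather}
Here $M_0$ is a constant depending only on $\rho$, which is fixed in subsection \ref{s2}.
\end{definition}

If $\mu\in\mathrm{Aut}\,\triangle$, then $f\circ\mu$ is again stationary, with dual map $(\tilde f\circ\mu)/\mu'$. Conditions \eqref{S1} and \eqref{S3} are those of Lempert \cite{Lempert} for convex domains. Poletsky \cite{Poletsky} obtained the Euler--Lagrange equation \eqref{S1} without convexity; for regularity results see also \cite{CCS}. The estimate \eqref{S2} is what makes the continuation possible.

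\begin{theorem}\label{disks}
Every extremal disk is stationary. For a stationary disk $f$ with dual map $\tilde f$ the following hold.
\begin{itemize}
\item[(1)] The map $\tilde f$ is of class $C^{1/4}$ on $\overline\triangle$, with norm bounded in terms of $\rho$ and a lower bound for $|\rho(f(0))|$.
\item[(2)] Near a point $\zeta_0\in b\triangle$ with $\tilde f(\zeta_0)\neq0$, the disk $f$ is smooth up to $b\triangle$, and it maps $b\triangle$ into $b\Omega$.
\item[(3)] If stationary disks $f_j$ converge locally uniformly to a disk $f$ in $\Omega$, then a subsequence of any choice of dual maps converges uniformly to a dual map $\tilde f$ for $f$. Along this subsequence $f_j\to f$ uniformly near each point of $b\triangle$ where $\tilde f\neq0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{continuation}
Let $\Phi$ be a germ of a holomorphic map from $(\mathbb C^n,0)$ to $\Omega$. Assume that for each unit vector $v$ the germ $\zeta\mapsto\Phi(\zeta v)$ extends to a stationary disk. Then $b\Omega$ is spherical.
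\end{theorem}

\subsection{Proof of Theorem \ref{main}}\label{s1}

Clearly (iv) implies the other three conditions.

Assume (iii). The disks $\Phi(\zeta v)$ are extremal, so Theorems \ref{disks} and \ref{continuation} together with (C) give (iv). Lift $\Phi$ to a self-map of $\B$ fixing the origin. Its derivative there is unitary, so it is a unitary map by Cartan's theorem. Hence $\Phi$ is a covering.

Assume (ii), and let $\psi$ be a holomorphic isometry from a neighbourhood of a point $a$ into $\B$, with $\psi(a)=0$. Let $f$ be extremal at the origin, with $f(0)=a$. Then $u=\log((1-|\zeta|^2)K_\Omega(f,f'))$ is nonpositive and $u(0)=0$. By the Gauss equation, $\Delta u\geq 4(e^{2u}-1)/(1-|\zeta|^2)^2$ near the origin. The strong maximum principle gives $u\equiv0$ there, so $\psi\circ f$ is isometric and totally geodesic. Thus $\psi(f(\zeta))=\zeta v$ with $|v|=1$, and every $v$ occurs. Now Theorem \ref{continuation} applies to $\psi^{-1}$, and we get (iv).

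It remains to show that (i) implies (iv). By Lemma \ref{umbilic} and (A), the boundary is spherical near $p$. Let $\psi$ be a spherical chart onto $\overline{\B}\cap B_0$, where $B_0$ is a small Euclidean ball centred at $\psi(p)$, and set $g=\psi^*K_{\B}$.

\medskip\noindent\emph{Step 1: near $p$ we have, uniformly in the direction,}
\begin{equation}\label{flat}
K_\Omega/g=1+O(\delta^k)\quad\text{for every }k.
\end{equation}
We first show that $K_\Omega=g$ in a cone of directions; compare \cite{BFW}. Let $B_1$ be the ball concentric with $B_0$ of half the radius, and let $0<c<1/2$ be small. For $a\in\Omega$ near $p$, let $\psi_a$ be $\psi$ followed by an automorphism of $\B$ such that $\psi_a(a)=0$. If $a$ is close enough to $p$, this automorphism takes $\B\setminus B_1$ into the $c$-neighbourhood of a point $x_a\in b\B$.

Let $v$ be a unit vector with $|\langle v,x_a\rangle|\leq c$, and let $\xi=\psi_a'(a)^{-1}v$. The disk $\triangle v$ avoids the $c$-neighbourhood of $x_a$, so it lies in the image of $\psi_a$. Hence $K_\Omega(a,\xi)\leq1$. On the other hand, consider
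$$
u(z)=\max\Big\{\log|\langle\psi_a(z),v\rangle|,\ 2\log\frac{|z-a|}{\operatorname{diam}\Omega}\Big\}.
$$
Outside $\psi^{-1}(B_1)$ the first entry is at most $\log2c$, and the second is bounded below independently of $a$. So for a fixed small $c$ the function $u$ extends by its second entry to a negative plurisubharmonic function on $\Omega$, with a logarithmic pole at $a$. It follows that $K_\Omega(a,\xi)\geq A_\Omega(a,\xi)\geq1$.

So $K_\Omega=g$ on a cone whose aperture, measured by $g$, does not depend on $a$. A Hermitian form which is within relative error $\epsilon$ of $g^2$ on this cone is within $O(\epsilon)$ in all directions. Hence (i) gives \eqref{flat}.

\medskip\noindent\emph{Step 2: a limit of extremal disks.}
Fix $a$ so close to $p$ that every complex line through $\psi(a)$ meets $b\B$ at a point $\psi(q)$ such that \eqref{flat} holds near $q$. Fix such a line $\ell$ and such a point $q$. Composing $\psi$ with a projective map, we regard it as a chart into $\overline\HH$, with $\psi(q)=0$ and $\ell=\{z=0\}$. Let $\Pi$ be the right half plane, which we identify with $\triangle$ by a fixed M\"obius map, and set $\gamma(\zeta)=\psi^{-1}(0,\zeta)$.

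For small $s>0$ let $f_s:\Pi\to\Omega$ be extremal at $s$, with
$$
f_s(s)=\gamma(s),\qquad f_s'(s)=\lambda_s\gamma'(s),\qquad\lambda_s>0.
$$
By \eqref{flat} we have $\lambda_s=1+O(s^3)$. Let $f:\Pi\to\overline\Omega$ be a locally uniform limit of $f_s$ along a sequence $s\to0$.

We claim that $f$ is not constant. Let $\chi$ be as in Lemma \ref{upper}, for coordinates agreeing with $\psi$ to order ten. The self-map $\chi\circ f_s$ of $\Pi$ has value $s+O(s^3)$ and derivative $1+O(s^2)$ at $s$. Composing it with an affine automorphism of $\Pi$, which tends to the identity, we get a map $k_s$ with $k_s(s)=s$ and $k_s'(s)=1+O(s^2)$. Denote it by $\hat k_s$ in the coordinate $\tau=(\zeta-s)/(\zeta+s)$. By the Schwarz lemma $1-\hat k_s(\tau)/\tau$ has nonnegative real part, and it is $O(s^2)$ at the origin. So
$$
|\hat k_s(\tau)-\tau|\lesssim\frac{s^2}{1-|\tau|}.
$$
For real $\zeta>s$ we have $1-\tau=2s/(\zeta+s)$, so the right hand side is $O(\zeta^2)(1-\tau)$. For small such $\zeta$ we get
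$$
k_s(\zeta)+s=\frac{2s}{1-\hat k_s(\tau)}=(\zeta+s)(1+O(\zeta^2)).
$$
In the limit $\chi(f(\zeta))=\zeta+O(\zeta^3)$, which proves the claim. Since $\rho$ is strictly plurisubharmonic, it follows that $f(\Pi)\subset\Omega$.

By Theorem \ref{disks} the disk $f$ is stationary, and we may assume that $\tilde f_s\to\tilde f$ uniformly. Since $f_s'(s)$ is bounded, \eqref{S3} shows that $\tilde f$ does not vanish at the boundary point $0$ of $\Pi$. So $f_s\to f$ uniformly on a closed half disk about $0$, and $f(0)=q$. We shrink the half disk so that all images lie in the chart.

Transporting the disks and their conormal lifts by $\psi$, we get uniformly convergent holomorphic maps which send the diameter into the conormal bundle of $b\HH$, near a nonzero covector. This manifold is real analytic and maximally totally real, so it is $\mathbb R^{2n}$ in suitable holomorphic coordinates. By Schwarz reflection the maps $\phi_s=\psi\circ f_s$ extend holomorphically to a fixed disk about $0$, and they converge there to an extension of $\phi=\psi\circ f$. In particular $\phi(0)=0$ and $\phi'(0)=(0,1)$.

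\medskip\noindent\emph{Step 3: the limit is a line.}
This is a local boundary version of the Ahlfors lemma, in the spirit of \cite{BK},\cite{BKR}. Write $x=\re\zeta$ and $(\re w-|z|^2)\circ\phi_s=x\kappa_s$. The functions $\kappa_s$ are real analytic and positive near $0$, and they converge with all derivatives. We have
$$
u_s:=\log\big(2x\,K_\HH(\phi_s,\phi_s')\big)=\tfrac12\log\big(1-x^2\Delta\log\kappa_s\big)=x^2S_s,
$$
where $S_s$ converges uniformly to a real analytic function $S$. Since $u_s(s)=\log\lambda_s=O(s^3)$, we get $S(0)=0$. So the corresponding function $u=x^2S$ for $\phi$ vanishes at least to order three at the origin.

For $x>0$ it satisfies
\begin{equation}\label{two}
u\leq O(x^k)\ \text{ for every }k,\qquad x^2\Delta u\geq e^{2u}-1\geq2u.
\end{equation}
The first inequality follows from $2x\,K_\Omega(f,f')\leq1$ and \eqref{flat}, since $\delta(f)=O(x)$. The second says that $\phi^*K_\HH$ has curvature at most $-4$.

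Suppose that $u\not\equiv0$, and write its lowest homogeneous term in polar coordinates as $-r^d\beta(\theta)$, where $d\geq3$. By \eqref{two},
$$
\beta\geq0,\qquad\cos^2\theta\,(\beta''+d^2\beta)\leq2\beta\qquad\text{on }[-\pi/2,\pi/2].
$$
Integrate the second inequality by parts twice, using $(\cos^2\theta)''=2-4\cos^2\theta$. There are no boundary terms, and we get
$$
(d^2-4)\int_{-\pi/2}^{\pi/2}\beta\cos^2\theta\,d\theta\leq0.
$$
So $\beta=0$, a contradiction.

Hence $u\equiv0$. So $\phi$ is a local isometry, and by the Gauss equation it is totally geodesic. Its image therefore lies in its tangent line $\ell$, and $\phi=(0,\mu)$ for an automorphism $\mu$ of $\Pi$ fixing $0$. The stationary disk $f\circ\mu^{-1}$ agrees with $\gamma$ near $0$.

We return to the ball model. Since $\ell\cap\B\cap B_0$ is connected, we have shown that the germ of $\psi^{-1}$ at $\psi(a)$ extends to a stationary disk along every complex line through $\psi(a)$. After moving $\psi(a)$ to the origin, Theorem \ref{continuation} and (C) give (iv). \hfill$\square$

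\subsection{Proof of Theorem \ref{disks}}\label{s2}

Integrals over $b\triangle$ are taken with respect to normalised arc length. We write $\mathcal P(a,\zeta)=(1-|a|^2)/|\zeta-a|^2$ for the Poisson kernel, $\mathcal P[\cdot]$ for the Poisson integral, and $\omega_a$ for harmonic measure at $a$. Since $M\rho-|z|^2$ is plurisubharmonic for large $M$, every holomorphic disk $f$ in $\Omega$ satisfies
\begin{equation}\label{basic}
(1-|a|^2)^2|f'(a)|^2\leq\int|f-f(a)|^2\,d\omega_a\leq M|\rho(f(a))|.
\end{equation}

\medskip\noindent\emph{Construction of the dual map.}
Let $f$ be extremal, say at the origin. The Riesz measure $\nu$ of $\rho\circ f$ is comparable to $|f'|^2$ times area. For $0<s\leq1$ and $\zeta\in b\triangle$ set
$$
m_s(\zeta)=\int_{|z|<s}\mathcal P(z,\zeta)\,d\nu(z).
$$
Fix $s<1$. Then $m_s$ is continuous and positive. Let $Y_s\subset b\triangle$ be the set where $\rho(f)>s-1$.

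Let $X:\triangle\to\mathbb C^n$ be bounded and holomorphic, with $X(0)=0$ and $X'(0)=\alpha f'(0)$ for some $\alpha\in\mathbb C$. Set $b=2\re(\partial\rho(f)\cdot X)$ on $b\triangle$. We claim that
\begin{equation}\label{variation}
\re\alpha\leq\int_{Y_s}\frac{b^+}{m_s}.
\end{equation}

Set $\beta=1_{Y_s}b^+/m_s$ and $f_\epsilon=f+\epsilon X$. For small $\epsilon>0$ we have $\rho(f_\epsilon)\leq\epsilon m_s\beta+O(\epsilon^2)$ almost everywhere on $b\triangle$. The function $\rho\circ f_\epsilon$ is the Poisson integral of its boundary values minus a Green potential. In the potential we keep only the mass in $\{|z|<s\}$, where the density converges uniformly to that of $\nu$. Using also the continuity of $m_s$, we get
\begin{equation}\label{riesz}
\rho(f_\epsilon(\zeta))\leq m_s(\zeta/|\zeta|)\big(\epsilon\mathcal P[\beta](\zeta)+\log|\zeta|\big)+o(\epsilon),
\end{equation}
uniformly for $1-|\zeta|=O(\epsilon)$.

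Given $\eta>0$, let $H$ be holomorphic with $\re H=\mathcal P[\beta]+\eta$, and set $D_\epsilon=\{|\zeta e^{\epsilon H}|<1\}$. This set is relatively compact in $\triangle$. The function $\zeta e^{\epsilon H}$ maps it properly to $\triangle$ and has a single simple zero, so it is a biholomorphism. On $bD_\epsilon$ the bracket in \eqref{riesz} equals $-\epsilon\eta$. So for small $\epsilon$ the maximum principle gives $f_\epsilon(D_\epsilon)\subset\Omega$. Since $f$ is extremal, it follows that
$$
|1+\epsilon\alpha|\,e^{-\epsilon\re H(0)}\leq1.
$$
Letting $\epsilon\to0$ and then $\eta\to0$, we obtain \eqref{variation}.

In particular $\re\alpha$ depends only on $b$. The right hand side of \eqref{variation} is a continuous sublinear functional of $b\in L^1(b\triangle)$. By the Hahn--Banach theorem there is a function $p_s$ with $0\leq p_s\leq1_{Y_s}/m_s$ such that $\re\alpha=\int p_sb$ for all $X$ as above. Let $p$ be a weak$^*$ limit of $p_s$ as $s\to1$. Then $0\leq p\leq1/m_1$, and $p=0$ almost everywhere on the set where $\rho(f)<0$. Applying the identity to $X$ and $iX$, we get
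$$
\alpha=\int2p\,\partial\rho(f)\cdot X.
$$

Taking $X=\zeta^jv$ with $j\geq2$ and $v\in\mathbb C^n$ shows that $\tilde f:=2\zeta p\,\partial\rho(f)$ extends to a bounded holomorphic map. Taking $X=\zeta f'(0)$ gives
\begin{equation}\label{centre}
\tilde f(0)\cdot f'(0)=1.
\end{equation}
So \eqref{S1} holds and $\tilde f\neq0$ almost everywhere. Hence $\rho(f)=0$ almost everywhere on $b\triangle$, and $-\rho\circ f$ is the Green potential of $\nu$.

The circular means of $|f'|^2$ are increasing, so
$$
|\rho(f(0))|=\int\log\frac1{|z|}\,d\nu\lesssim\int(1-|z|)\,d\nu\leq2m_1(\zeta),
$$
with a constant depending only on $\rho$. The same inequality for $f$ composed with an automorphism reads $|\rho(f(a))|\,\mathcal P(a,\zeta)\lesssim m_1(\zeta)$. This gives \eqref{S2} for almost all $\zeta\in b\triangle$, and it fixes $M_0$. The maximum principle for $\tilde f(\zeta)/(1-\overline a\zeta)^2$ then gives \eqref{S2} on $\triangle$. We will prove \eqref{S3} last.

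\medskip\noindent\emph{Proof of (1) and (2).}
Here we use only \eqref{S1}, \eqref{S2} and $\tilde f\not\equiv0$. Taking $a=0$ in \eqref{S2} bounds $\tilde f$. Taking $a=\zeta$ shows that $\rho(f)=0$ almost everywhere on $b\triangle$. So the real factor in \eqref{S1} is bounded as well. Let $a\in\triangle$ and $t=1-|a|$. We show that
\begin{equation}\label{HL}
t\,|\tilde f'(a)|\lesssim t^{1/4},
\end{equation}
which gives (1) by the Hardy--Littlewood lemma.

If $|\rho(f(a))|\geq t^{1/2}$, then $|\tilde f|\lesssim t^{1/2}$ on $\{|\zeta-a|\leq t/2\}$ by \eqref{S2}, and \eqref{HL} follows from the Cauchy estimate. If $|\rho(f(a))|\leq t^{1/2}$, then \eqref{basic} gives
$$
\|\zeta\,\partial\rho(f)-a\,\partial\rho(f(a))\|_{L^2(\omega_a)}\lesssim t^{1/4}.
$$
By \eqref{S1} the distance from $\tilde f$ to a fixed real line through the origin is then $O(t^{1/4})$ in $L^2(\omega_a)$. After a unitary transformation the line lies in $\mathbb R^n$, and
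$$
t\,|\tilde f'(a)|\lesssim\|\im\tilde f\|_{L^2(\omega_a)}\lesssim t^{1/4}.
$$
This proves \eqref{HL}.

If $\tilde f(\zeta_0)\neq0$, then near $\zeta_0$ we get from \eqref{S2} and \eqref{basic} that
\begin{equation}\label{half}
|\rho(f(a))|\lesssim t,\qquad|f'(a)|\lesssim t^{-1/2}.
\end{equation}
So $f$ is of class $C^{1/2}$ near $\zeta_0$, and $(f,\tilde f/\zeta)$ maps an arc about $\zeta_0$ into the conormal bundle of $b\Omega$ minus its zero section. Now (2) follows from (D).

\medskip\noindent\emph{Proof of (3).}
By (1) a subsequence of the dual maps converges uniformly, and \eqref{S2} and \eqref{S3} pass to the limit. Near a point where $\tilde f\neq0$, the estimates \eqref{half} hold uniformly for large $j$, so $f_j\to f$ uniformly there. Almost every point of $b\triangle$ is of this kind, and so \eqref{S1} passes to the limit too.

\medskip\noindent\emph{Proof of \eqref{S3} for extremal disks.}
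Set $Q=\tilde f\cdot f'$, and let $\Sigma$ be the zero set of $\tilde f$ on $b\triangle$, a closed set of measure zero. By (2), on $b\triangle\setminus\Sigma$ the function $Q$ is smooth and the angular derivative of $\rho\circ f$ vanishes. So there
$$
Q=p\,\frac{\partial(\rho\circ f)}{\partial r},
$$
which is real, and bounded by \eqref{S2}. In particular $Q$ extends across $b\triangle\setminus\Sigma$ by reflection.

We claim that $Q$ is bounded on $\triangle$; we may assume that $\Sigma\neq\emptyset$. Near the circle $|Q(\zeta)|\lesssim\big||\zeta|-1\big|^{-1}$ on both sides. The mean value inequality for $|Q|^{1/2}$, on a disk about $a$ of radius comparable to $\dist(a,\Sigma)$, gives $|Q(a)|\lesssim1/\dist(a,\Sigma)$. By (1) we also have $|\tilde f(\zeta)|^4\lesssim\dist(\zeta,\Sigma)\leq2\dist(r\zeta,\Sigma)$ for $\zeta\in b\triangle$ and $0\leq r<1$. So
$$
\sup_{0\leq r<1}\log^+|Q(r\zeta)|\leq O(1)+4\big|\log|\tilde f(\zeta)|\big|,
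$$
and the right hand side is integrable. By dominated convergence $\log^+|Q|$ is majorised by the Poisson integral of its boundary values, which proves the claim. A bounded holomorphic function with real boundary values is constant, so $Q\equiv1$ by \eqref{centre}. \hfill$\square$

\subsection{Proof of Theorem \ref{continuation}}\label{s3}

Let $f_v$ be the stationary disk extending $\Phi(\zeta v)$. By the Cauchy estimates for these disks, the homogeneous terms in the Taylor series of $\Phi$ are uniformly bounded on the unit sphere. So the series converges on $\B$, and we get a map $\Phi:\B\to\Omega$ with $\Phi(\zeta v)=f_v(\zeta)$.

Let $G$ be the set of points of $b\B$ near which $\Phi$ extends smoothly to $\overline{\B}$ and restricts to a local CR diffeomorphism from $b\B$ to $b\Omega$. It is open, and it is enough to show that $\Phi(G)=b\Omega$.

\medskip\noindent\emph{Claim 1. If $f_v$ has a dual map which does not vanish at $1$, then $v\in G$.}

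By Theorem \ref{disks} (2) the derivative $f_v'$ is bounded near $1$. So by \eqref{S3} no dual map of $f_v$ vanishes at $1$. By Theorem \ref{disks} (3) there is then a constant $c>0$ such that $|\tilde f_{v'}(1)|\geq2c$ for all $v'$ near $v$ and all dual maps. By Theorem \ref{disks} (1) we get $|\tilde f_{v'}(r)|\geq c$ for $r$ close to $1$, uniformly in $v'$. Now \eqref{S2} gives
$$
|\rho(\Phi(z))|\lesssim1-|z|\quad\text{near }v.
$$
Applying \eqref{basic} to the restrictions of $\Phi$ to Euclidean disks of radius $1-|z|$ about $z$, we find $|\Phi'(z)|\lesssim(1-|z|)^{-1/2}$. So $\Phi$ extends continuously to the sphere near $v$, with boundary values in $b\Omega$. These form a CR map, which is nonconstant since $\Phi$ is nonconstant. By (D) it is a smooth local diffeomorphism, and then $\Phi$ is smooth up to the boundary. This proves the claim.

Since a dual map is nonzero almost everywhere on the circle, and $f_{\zeta v}$ is a rotation of $f_v$ for $|\zeta|=1$, the set $G$ is not empty.

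\medskip\noindent\emph{Claim 2. If $v_j\in G$ converge to $v$, and $\Phi'(v_j)$ is bounded, then $v\in G$.}

By \eqref{S3} the numbers $|\tilde f_{v_j}(1)|$ are bounded away from zero. By Theorem \ref{disks} (3) the disk $f_v$ has a dual map which does not vanish at $1$, and Claim 1 applies.

\medskip

Now let $\sigma:[0,1]\to b\Omega$ be a smooth path starting at a point of $\Phi(G)$. Suppose that it has been lifted by $\Phi$ to a path $\sigma_0$ in $G$, defined on $[0,T)$ with $T\leq1$. Choose a smooth lift $\hat\sigma$ of the whole of $\sigma$ to the Cartan bundle of $b\Omega$, and let $\varpi$ be the connection form. Let $\hat\Phi$ be the bundle map over $\Phi|_G$ given by (B). It determines a path $\hat\sigma_0$ in $PU(n,1)$ over $\sigma_0$ with $\hat\Phi\circ\hat\sigma_0=\hat\sigma$, and we have
$$
\hat\sigma_0^{-1}\hat\sigma_0'=\varpi(\hat\sigma').
$$
This is a linear differential equation with smooth coefficients on $[0,1]$. So $\hat\sigma_0$, and hence $\sigma_0$, extends continuously to $[0,T]$.

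Both $\hat\sigma_0$ and $\hat\sigma$ thus stay in compact sets. Since $\hat\Phi$ preserves the trivialisations of the tangent bundles, its derivative is bounded along $\hat\sigma_0$. So the tangential derivative of $\Phi$ is bounded along $\sigma_0$, and by complex linearity so is $\Phi'$. By Claim 2 we have $\sigma_0(T)\in G$, and the lift continues.

It follows that every such path lifts to $G$. Since $n\geq2$, the boundary of $\Omega$ is connected, and so $\Phi(G)=b\Omega$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BFW} F. Bracci, J. E. Forn\ae ss and E. F. Wold, \emph{Comparison of invariant metrics and distances on strongly pseudoconvex domains and worm domains}, Math. Z. 292 (2019).

\bibitem{BKR} F. Bracci, D. Kraus and O. Roth, \emph{A new Schwarz--Pick lemma at the boundary and rigidity of holomorphic maps}, arXiv:2003.02019.

\bibitem{BK} D. Burns and S. G. Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. 7 (1994).

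\bibitem{BS} D. Burns and S. Shnider, \emph{Spherical hypersurfaces in complex manifolds}, Invent. Math. 33 (1976).

\bibitem{CM} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974).

\bibitem{Chirka} E. M. Chirka, \emph{Regularity of the boundaries of analytic sets}, Mat. Sb. 117 (1982).

\bibitem{CCS} E. M. Chirka, B. Coupet and A. B. Sukhov, \emph{On boundary regularity of analytic discs}, Michigan Math. J. 46 (1999).

\bibitem{DWW} R. X. Dong, R. Wang and B. Wong, \emph{Local rigidity of the Bergman metric and of the K\"ahler Carath\'eodory metric}, arXiv:2408.09572.

\bibitem{FW} J. E. Forn\ae ss and E. F. Wold, \emph{An estimate for the squeezing function and estimates of invariant metrics}, arXiv:1411.3846.

\bibitem{Fu} S. Fu, \emph{Asymptotic expansions of invariant metrics of strictly pseudoconvex domains}, Canad. Math. Bull. 38 (1995).

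\bibitem{GZ} H. Gaussier and A. Zimmer, \emph{A metric analogue of Hartogs' theorem}, arXiv:2111.12029.

\bibitem{Graham} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\mathbb C^n$ with smooth boundary}, Trans. Amer. Math. Soc. 207 (1975).

\bibitem{Graham2} I. Graham, \emph{Holomorphic mappings into strictly convex domains which are Kobayashi isometries at one point}, Proc. Amer. Math. Soc. 105 (1989).

\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{Lempert} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981).

\bibitem{LLQ} J. Li, L. Li and C. Qiu, \emph{Rigidity of K\"ahler--Finsler metrics with constant radial curvature}, arXiv:2610.39989.

\bibitem{NS} S. Nemirovski and R. Shafikov, \emph{Uniformization of strictly pseudoconvex domains}, arXiv:math/0407316.

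\bibitem{PT} S. I. Pinchuk and Sh. I. Tsyganov, \emph{The smoothness of CR-mappings between strictly pseudoconvex hypersurfaces}, Math. USSR-Izv. 35 (1990), 457--467.

\bibitem{Poletsky} E. A. Poletsky, \emph{The Euler--Lagrange equations for extremal holomorphic mappings of the unit disk}, Michigan Math. J. 30 (1983).

\bibitem{Stanton} C. M. Stanton, \emph{A characterization of the ball by its intrinsic metrics}, Math. Ann. 264 (1983).

\bibitem{Webster} S. M. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978).

\bibitem{Wold} E. F. Wold, \emph{Asymptotics of invariant metrics in the normal direction and a new characterisation of the unit disk}, arXiv:1606.01794.

\bibitem{Wong} B. Wong, \emph{On the holomorphic curvature of some intrinsic metrics}, Proc. Amer. Math. Soc. 65 (1977).

\end{thebibliography}

\end{document}
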